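\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{\overline{#1}}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}\def\E{\mathcal{E}}\def\OO{\mathcal{O}}\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}\def\Sc{\mathcal{S}}
\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}\def\fa{\mathfrak{a}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\Nm{\mathrm{N}}
\def\G{\Gamma}\def\g{\gamma}\def\e{\varepsilon}\def\vp{\varphi}
\def\le{\leqslant}\def\ge{\geqslant}\def\bsh{\backslash}
\def\dist{\operatorname{dist}}
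\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title[Expansion of Hecke operators on cohomology]{On the expansion of Hecke operators\\
on the cohomology of congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure a class in the first cohomology of a congruence subgroup of prime level
by the smallest support of a cochain representing it. We prove that for every class
of small support, some Hecke operator of large degree multiplies this size by a
positive proportion of its degree. This holds uniformly for coefficients of any
characteristic, for the modular group and for Bianchi groups of class number one.
It follows that the period polynomial of an eigenform of level $N$ has
$N^{1-o(1)}$ nonzero components modulo every prime at which it is not a coboundary.
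We obtain the same bound for torsion eigenclasses of Bianchi groups, and a spectral
gap of size $N^{-o(1)}$ for the covers of fixed prime degree defined by eigenclasses.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s1}

Let $\G=\G_0(N)$ with $N$ prime, and let $f$ be a newform of weight $k\ge2$
for~$\G$. The period polynomial of $f$ has $N+1$ components
\[
\int_0^{i\infty}(f|_kA)(z)\,(z-X)^{k-2}\,dz,\qquad A\in\G\bsh\SL_2(\Z),
\]
which in weight two are the Manin symbols of $f$; see \cite{PP}. Popa \cite{Po}
obtains the Eichler--Selberg formula by computing the trace of a universal Hecke
operator on the space of period polynomials, and he studies the result as the level
grows. Traces determine the eigenvalues in characteristic zero. They give no
information on the eigenvectors, or on torsion classes. In this paper we study the
action of the same operators on an individual cohomology class, in any
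characteristic, as the level grows.

Here is an example of what we prove. Let $E/\Q$ be an elliptic curve of prime
conductor $N$, and let $[r]^\pm$, $r\in\Q$, be its modular symbols, scaled to be
coprime integers. If $\ell$ is a prime which is not Eisenstein for $E$, then
\be\label{1.1}
\#\big\{a \bmod N\;:\;[a/N]^\pm\not\equiv0 \pmod \ell\big\}\;\ge\;N^{1-o(1)},
\ee
uniformly in $E$ and $\ell$. The exponent is optimal. For all but a thin set of
levels, the right side can be replaced by $N/(\log N)^{C}$.

The bound comes from a theorem about all cohomology classes. We attach to a class
$\xi$ a size $|\xi|\in[0,1]$, which is a smoothed form of the least area of a
hypersurface dual to $\xi$, divided by the volume. Trivially
$|T_p\xi|\le(p+1)|\xi|$. We show that whenever $|\xi|\le N^{-\eta}$, there are
large primes $p$ with
\be\label{1.2}
|T_p\xi|\;\gg_\eta\;p\,|\xi|.
\ee
An eigenclass has $|T_p\xi|\le|\xi|$, so it cannot be small. We never lift $\xi$ to
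characteristic zero, and so the result also applies to the torsion classes of
Bianchi groups.

Earlier work on modular symbols modulo $\ell$ concerns a fixed form. Lee and Sun
\cite{LS}, and Constantinescu and Nordentoft \cite{CN}, prove the equidistribution
conjectured by Mazur and Rubin on average over the denominator. He and Yan \cite{HY}
show that every admissible value occurs for denominators which are high powers of a
fixed prime. We know of no earlier bound such as \eqref{1.1} in which the form
varies. In dimension three, the size of integral classes in congruence covers is
studied in \cite{Be,BSV,BD}, through minimal surfaces and harmonic forms. Our size
is a version of Lackenby's relative size \cite{La} and of the cosystolic norm in
\cite{KKL}, and we follow the practice of that subject in working with nearly
minimal representatives.

The proof starts from a unique neighbour argument. If $T_p\xi$ is small, then the
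$p+1$ translates of a hypersurface dual to $\xi$ must nearly cancel, so they must
overlap. This produces a nonnegative function $g$, concentrated on a small set, with
$\|T_pg\|_2^2\ge(2-o(1))\,p\,\|g\|_2^2$. Recurrence arguments of this type are used
for complex eigenfunctions in \cite{BL,BrL}. Even the Ramanujan conjecture would
only give the upper bound $4p\|g\|_2^2$. This is the barrier for vertex expansion
found by Kahale \cite{Ka}, and Kamber and Kaufman \cite{KK} showed that some
arithmetic Ramanujan graphs do have small sets without unique neighbours. We pass
it by averaging over $p$. The squares of the normalized Hecke eigenvalues of a Maass
cusp form have mean value~$1$, and as in \cite{DK,KM} a density theorem for adjoint
$L$-functions makes this uniform, with boundedly many exceptions. Two difficulties
remain. To avoid the exceptional forms, we construct many almost orthogonal
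functions $g$ from one class. To avoid the Eisenstein series, whose mean value is
exactly $2$, we show by a surgery that a minimal representative does not concentrate
in the cusps.

Our results are limited to prime level. We do not obtain a positive proportion in
\eqref{1.1}, and we say nothing about the frequency of the individual nonzero
residues.

\subsection{Statement of results}
Let $F$ be $\Q$ or an imaginary quadratic field of class number one, with ring of
integers $\OO$. Put $d=2$, $\G_1=\SL_2(\Z)$ in the first case, and $d=3$,
$\G_1=\GL_2(\OO)$ in the second. These groups act on the hyperbolic space
$\HH=\{(x,y):x\in\R^{d-1},\,y>0\}$. Let $\n$ be a prime ideal of norm $N$, and let
$\G=\G_0(\n)\subset\G_1$. A bar denotes the quotient by scalars. We set
$Y=\G\bsh\HH$. Every finite volume quotient of $\HH$ carries its hyperbolic
\emph{probability} measure $\mu$. Generators of ideals of $\Z$ are taken positive.
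Implied constants depend only on $F$, unless indicated otherwise.

Fix a rational prime $\ell$, and call a prime ideal $\p=(\varpi)$ \emph{good} if
$\p\nmid\ell\n$. The double coset $\Sigma_\p=\G\sm100\varpi\G$ consists of
$\Nm\p+1$ cosets $\G M$. A \emph{coefficient module} is a countable abelian group
$V$ with a left action of the group generated by $\G$ and the $\Sigma_\p$ for good
$\p$, such that the scalars in $\G$ and some principal congruence subgroup act
trivially. All our estimates are uniform in $\ell$ and $V$.

\begin{example*}
Any countable abelian group with trivial action is a coefficient module. For
$F=\Q$, so is $\operatorname{Sym}^{k-2}R^2\otimes\chi$, where $R$ is a countable
$\Z/\ell^r\Z$-algebra and $\chi$ is an $R$-valued character modulo $N$ with
$\chi(-1)=(-1)^k$.
\end{example*}

A \emph{primitive} of $\xi\in H^1(\ov\G,V)$ is a Borel map $c:\HH\to V$, defined
off a $\G$-invariant null set, such that
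\be\label{1.3}
c(\g z)=\g c(z)+\vp(\g),\qquad \g\in\G,
\ee
for a cocycle $\vp$ in the class $\xi$. Primitives exist, since $c$ can be chosen
freely on a fundamental domain. Adding a constant to $c$ changes $\vp$ by a
coboundary. The class $T_\p\xi$ is the one with primitive
\be\label{1.4}
(T_\p c)(z)=\sum_{M\in\G\bsh\Sigma_\p}M^{-1}c(Mz).
\ee
This is the usual double coset operator, up to the action of a scalar matrix. We
call $\xi$ an \emph{eigenclass} if for each good $\p$ we have $T_\p\xi=a_\p\xi$,
where $a_\p$ is an endomorphism of the $\G$-module $V$.

Let $B_z$ be the uniform probability measure on the ball of radius $1$ about $z$.
Put
\[
e_c(z)=B_z\{w:c(w)\ne c(z)\},\qquad \E(c)=\int_Ye_c\,d\mu,\qquad
|\xi|=\inf_c\E(c),
\]
with $c$ running over the primitives of $\xi$. Clearly $|a\xi|\le|\xi|$ for every
endomorphism $a$ of the $\G$-module $V$, and \eqref{1.4} gives
\be\label{1.5}
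\E(T_\p c)\le(\Nm\p+1)\,\E(c).
\ee
Our main theorem says that on small classes the resulting bound for $|T_\p\xi|$ is
sharp.

\begin{thm}\label{T1}
For $0<\eta\le1$ there are $c_\eta,N_\eta>0$, depending only on $\eta$ and $F$,
such that the following holds for $N\ge N_\eta$ and every coefficient module $V$.

\emph{(a)} If $\xi\in H^1(\ov\G,V)$ and $|\xi|\le N^{-\eta}$, there is a good prime
$\p$ with $N^{\eta/8}<\Nm\p<N^{\eta/4}$ such that
\[
c_\eta\,\Nm\p\,|\xi|\;\le\;|T_\p\xi|\;\le\;(\Nm\p+1)\,|\xi|.
\]

\emph{(b)} Every nonzero eigenclass has $|\xi|>N^{-\eta}$. Every nonzero subgroup
of $H^1(\ov\G,V)$ stable under the good $T_\p$ contains a class with
$|\xi|>N^{-\eta}$.
\end{thm}

For most levels the loss is only logarithmic.

\begin{thm}\label{T2}
For every $\eta>0$ there is $C>0$ with the following property. Outside a set of
prime ideals $\n$ having $O_\eta(X^\eta)$ elements of norm at most $X$,
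Theorem~\emph{\ref{T1}(b)} holds for all $\ell$ and $V$ with $(\log N)^{-C}$ in
place of $N^{-\eta}$.
\end{thm}

We give two applications. The first concerns cochains on the coset graph of $\G$.

\begin{thm}\label{T3}
Fix $\eta>0$ and a finite generating set $\Sc$ of $\ov\G_1$. Let $b:\ov\G_1\to V$
satisfy $b(\g A)=\g b(A)+\vp(\g)$ for $\g\in\ov\G$, where $\vp$ represents a
nonzero eigenclass. If $N$ is large in terms of $\eta$ and $\Sc$, then
\[
\#\big\{A\in\ov\G\bsh\ov\G_1\;:\;b(As)\ne b(A)\text{ for some }s\in\Sc\big\}
\;\ge\;N^{1-\eta}.
\]
Outside the exceptional set of Theorem~\emph{\ref{T2}}, the right side can be
replaced by $N/(\log N)^{C'}$, with $C'$ depending only on $\eta$ and $F$.
\end{thm}

The Hecke operators are essential here. Indeed $\mathrm{PSL}_2(\Z)$ is the free
product of its two elliptic generators, and for these generators a nonseparating
edge of the quotient graph gives a nonzero class supported on two cosets.

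For $F=\Q$, let $\Phi$ be a modular symbol for $\G$ with values in $V$, in the sense
of~\cite{AS}. Up to invertible substitutions, the components of its period polynomial
are the values $\Phi\{A0,A\infty\}$. The map sending $\Phi$ to the class of
$\g\mapsto\Phi\{\infty,\g\infty\}$ commutes with the Hecke operators, and its kernel
consists of the boundary symbols, whose period polynomials are the coboundaries.

\begin{cor*}
Let $\Phi$ be an eigensymbol for the good Hecke operators which is not a boundary
symbol. For $N$ large in terms of $\eta$, its period polynomial has at least
$N^{1-\eta}$ nonzero components. In particular \eqref{1.1} holds.
\end{cor*}

The second application extends Selberg's spectral gap, with a loss of $N^{-\eta}$,
to a family of finite index subgroups which need not be congruence subgroups.

\begin{thm}\label{T4}
Let $\chi$ be a character of $\ov\G$ of order $n>1$ which is an eigenclass in
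$H^1(\ov\G,\Z/n\Z)$. For $N$ large in terms of $\eta$, the spectrum of the
Laplacian on $L^2(Y,\chi)$ lies in $[\,n^{-2}N^{-\eta},\infty)$.
\end{thm}

Sections \ref{s2}--\ref{s4} contain the three ingredients of the proof. Theorems
\ref{T1} and~\ref{T2} are proved in Section~\ref{s5}, and the applications in
Section~\ref{s6}.

\section{A Hecke inequality for primitives}\label{s2}

In this section we replace a primitive by a real valued function, to which spectral
theory can be applied.

\subsection{The function attached to a primitive}
Let $B$ be the operator $Bf(z)=\int f\,dB_z$. It is self-adjoint and commutes with
isometries. On the eigenfunctions of the Laplacian it acts by the mean of the
spherical function over the unit ball. Congruence quotients of $\HH$ have a uniform
spectral gap \cite{GJ,BB}. Hence there is $\alpha\in(0,1)$ such that on every
congruence quotient
\be\label{2.1}
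\|Bf\|_2\le\alpha\|f\|_2\qquad\text{whenever }\textstyle\int f\,d\mu=0 .
\ee
Unit balls whose centres are at most $3/2$ apart share a fixed proportion of their
volume. Therefore
\be\label{2.2}
\mathbf 1[c(z)\ne c(z')]\ll e_c(z)+e_c(z')\qquad\text{if }\dist(z,z')\le3/2 .
\ee

Given a parameter $t\ge2$, put $\vartheta=1-1/t$ and
$K=t^{-1}\sum_{j\ge2}\vartheta^{j-2}B^j$. The corresponding probability measure
$K_z$ is the law of a random walk from $z$ with steps $B$, stopped at an independent
geometric time. For a primitive $c$ we define
\[
m_c(z)=(K_z\otimes K_z)\{(w,w'):c(w)\ne c(w')\}.
\]
This is a $\G$-invariant function, and $m_{c\pm c'}\le m_c+m_{c'}$. The implied
constants below do not depend on $t$.

\begin{lemma}\label{L2.1}
There are constants $C_0,\tau_0>0$ with the following properties. Let $c$ be a
primitive of $\xi$, and put $m=m_c$, $\e=\E(c)$.

\emph{(a)} We have $m(z')\le\exp(2C_0\dist(z,z'))\,m(z)$ for all $z,z'$.

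\emph{(b)} We have $m\ll\sum_{j\ge1}\vartheta^{j-1}B^je_c$. In particular
$\|m\|_1\ll t\e$, and $\|m\|_r\ll t\e+\e^{1/r}$ for $r=3/2$ and $r=2$.

\emph{(c)} We have $\mu\{m\ge\tau_0\}\ge|\xi|/2$.

\emph{(d)} If $\xi\ne0$, then $|\xi|\gg1/N$.
\end{lemma}

\begin{proof}
(a) Write $K=BK'$ with $K'=t^{-1}\sum_{j\ge1}\vartheta^{j-1}B^j$. If
$\dist(z,w)\le2$, then $B_w\ll(B^4)_z$ as measures, and so $K'_w\ll K_z$. For
$\dist(z,z')\le1$ the measure $B_{z'}-B_z$ has total variation $O(\dist(z,z'))$,
so $|K_{z'}-K_z|\le C_0\dist(z,z')K_z$ for some $C_0$. Iterating gives
\be\label{2.3}
K_{z'}\le\exp(C_0\dist(z,z'))\,K_z
\ee
for all $z,z'$, and (a) follows.

(b) Take two independent stopped walks from $z$. If $c$ takes different values at
their endpoints, then either it takes different values at the points $w,w'$ reached
after one step, or it changes during a later step of one of the walks. A given walk
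makes a $(j+1)$-st step which changes $c$ with probability
$\vartheta^{j-1}B^je_c(z)$. For the first event, apply \eqref{2.2} to the pairs
$(w,v)$ and $(v,w')$, and average over $v$ in the ball of radius $1/2$ about $z$.
This bounds its probability by $O(Be_c(z))$, and proves the pointwise estimate.

The $L^1$ bound is immediate. The operator $f\mapsto B^jf-\int f\,d\mu$ has norm at
most $2$ on $L^1$ and at most $\alpha^j$ on $L^2$. By interpolation, its norm on
$L^{3/2}$ also decays exponentially in $j$. Since $0\le e_c\le1$ we have
$\|e_c\|_r\le\e^{1/r}$, which gives the $L^r$ bounds.

(c) Put $\tau_0=\frac12\exp(-C_0)$. If $m(z)<\tau_0$, there is a unique value
$v(z)\in V$ with $K_z\{c=v(z)\}\ge1-m(z)>1/2$, and $v$ satisfies \eqref{1.3}. If
also $m(z')<\tau_0$ and $\dist(z,z')\le1$, then \eqref{2.3} gives
\[
K_z\{c=v(z')\}>\tau_0>K_z\{c\ne v(z)\},
\]
so that $v(z')=v(z)$. Let $c'$ equal $v$ where $m<\tau_0$, and $c$ elsewhere. It is
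a primitive of $\xi$, and $\E(c')\le2\mu\{m\ge\tau_0\}$.

(d) Choose a ball $\Omega\subset\HH$ such that $\G_1\Omega$ is connected. A unit
ball centred in $\G_1\Omega$ maps to $Y$ with bounded multiplicity, so
$B^je_c\ll N\|B^{j-1}e_c\|_1=N\e$ on $\G_1\Omega$. Take $t=2$. If $N\e$ is small
enough, (b) gives $m<\tau_0$ on $\G_1\Omega$. Then $v$ is constant on this set, and
\eqref{1.3} shows that $\vp$ is a coboundary.
\end{proof}

For the zero class there is a better bound. This is the only place where we use that
a congruence subgroup acts trivially on $V$.

\begin{lemma}\label{L2.2}
If $c(\g z)=\g c(z)$ for all $\g\in\G$, then
$\|m_c\|_2\ll\E(c)+t^{-1}\E(c)^{1/2}$.
\end{lemma}

\begin{proof}
The map $c$ descends to a congruence cover $Y'$ of $Y$. Let $\mu_v$ be the measure
of $\{c=v\}$ in $Y'$. Applying \eqref{2.1} to the indicator functions of these sets
and summing over $v$, we get
\[
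1-\E(c)\le\sum_v\mu_v^2+\alpha\Big(1-\sum_v\mu_v^2\Big).
\]
Hence there is a value $v$ for which $Z=\{c\ne v\}$ has
$\mu(Z)\le\E(c)/(1-\alpha)$. Now $m_c\le2K\mathbf 1_Z$, and
$\|K\mathbf 1_Z\|_2\ll\mu(Z)+t^{-1}\mu(Z)^{1/2}$ by \eqref{2.1}.
\end{proof}

\subsection{Truncations}
On functions on $Y$ we write $T_\p f(z)=\sum_{M\in\G\bsh\Sigma_\p}f(Mz)$. For a
primitive $c$ and $\tau>0$ we put $f_\tau=\min(m_c,\tau)$.

\begin{prop}\label{P2.3}
Let $c$ be a primitive of $\xi$ with $\e=\E(c)>0$, and let $\p$ be a good prime of
norm $q\le t$. Assume that $t^3\e\le1$. If $f=f_\tau$ satisfies
$\|T_\p f\|_2^2\le\frac32\,q\|f\|_2^2$, then
\[
q\,\|f\|_2^2\ll|T_\p\xi|+\e .
\]
\end{prop}

\begin{proof}
Put $c_1=T_\p c$. If one term in \eqref{1.4} takes different values at two points,
then so does another term, or so does the sum. Since $K$ commutes with isometries and
each $M^{-1}$ is injective on $V$, for every representative $M_0$ we obtain
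\[
m_c(M_0z)\le m_{c_1}(z)+\sum_{M\ne M_0}m_c(Mz).
\]
The function $\min(\,\cdot\,,\tau)$ is nondecreasing and subadditive, and therefore
\[
2f(M_0z)\le m_{c_1}(z)+T_\p f(z).
\]
Multiplying by $f(M_0z)$, summing over $M_0$ and integrating gives
\[
2(q+1)\|f\|_2^2\le\|m_{c_1}\|_2\,\|T_\p f\|_2+\|T_\p f\|_2^2 .
\]
By the assumption on $f$, it follows that $q\|f\|_2^2\ll\|m_{c_1}\|_2^2$.

Choose a primitive $c_2$ of $T_\p\xi$ with $\E(c_2)\le|T_\p\xi|+\e$. After adding
a constant we may assume that it has the same cocycle as $c_1$. By \eqref{1.5},
both $\E(c_2)$ and $\E(c_1-c_2)$ are $O(q\e)$. Since $t^2q\e\le1$,
Lemmas~\ref{L2.1}(b) and~\ref{L2.2} give
\[
\|m_{c_2}\|_2\ll\E(c_2)^{1/2},\qquad
\|m_{c_1-c_2}\|_2\ll q\e+t^{-1}(q\e)^{1/2}\ll\e^{1/2}.
\]
The claim follows from $m_{c_1}\le m_{c_2}+m_{c_1-c_2}$.
\end{proof}

The proposition holds for every $\tau$, and widely separated values of $\tau$ give
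almost orthogonal functions.

\begin{prop}\label{P2.4}
For every integer $J\ge1$ there are numbers $\tau_1>\dots>\tau_J>0$ and $\e_J>0$
with the following property. Let $c$ be a primitive of $\xi\ne0$ such that
$\e=\E(c)$ satisfies $\e\le\min(2|\xi|,\e_J,t^{-3})$. Then
\be\label{2.4}
\|f_{\tau_i}\|_2^2\ge\tau_i^2\e/4,
\ee
and the unit vectors $g_i=f_{\tau_i}/\|f_{\tau_i}\|_2$ satisfy
$\sum_{i=1}^J|\langle g_i,u\rangle|^2\le2\|u\|_2^2$ for all $u\in L^2(Y)$.
\end{prop}

\begin{proof}
Put $m=m_c$ and $D(\tau)=\mu\{m\ge\tau\}$. By Lemma~\ref{L2.1},
\be\label{2.5}
D(\tau_0)\ge\e/4,\qquad\int m^{3/2}\,d\mu\ll\e,\qquad D(\tau)\ll\tau^{-3/2}\e .
\ee
We will take $\tau_1=\tau_0$, so the first inequality gives \eqref{2.4}.

Let $Z=\{m\ge\tau\}$ and $\kappa=\exp(-2C_0)$. By Lemma~\ref{L2.1}(a), the function
$B\mathbf 1_Z$ vanishes outside $\{m\ge\kappa\tau\}$. The Cauchy--Schwarz inequality
and \eqref{2.1} give
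\[
D(\tau)^2\le D(\kappa\tau)\big(D(\tau)^2+\alpha^2D(\tau)\big).
\]
Thus $D(\kappa\tau)\ge D(\tau)/\alpha$ as long as $D(\tau)\le\alpha-\alpha^2$. In
view of \eqref{2.5}, we obtain
\be\label{2.6}
D(\kappa^j\tau_0)\ge\alpha^{-j}\e/4\qquad\text{if $\e$ is small in terms of $j$.}
\ee

Now let $\tau'<\sigma<\tau\le\tau_0$. We split the inner product according to
whether $m<\sigma$ or $m\ge\sigma$, and use
$\|f_{\tau'}\|_2\ge\tau'D(\tau')^{1/2}$. This gives
\[
0\le\frac{\langle f_\tau,f_{\tau'}\rangle}{\|f_\tau\|_2\|f_{\tau'}\|_2}
\le\frac{\|m\mathbf 1_{m<\sigma}\|_2}{\|f_\tau\|_2}
+\Big(\frac{D(\sigma)}{D(\tau')}\Big)^{1/2}
\ll\frac{\sigma^{1/4}}{\tau}+\Big(\frac{\sigma^{-3/2}\e}{D(\tau')}\Big)^{1/2}.
\]
Given $\tau=\tau_i$, choose first $\sigma$, and then $\tau_{i+1}$ by means of
\eqref{2.6}, so that the normalized inner product is at most $1/J$ for all
$\tau'\le\tau_{i+1}$. These choices depend only on $J$ and $F$. The Gram matrix of
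the $g_i$ then has norm at most~$2$, which is the last assertion.
\end{proof}

\section{Minimal primitives near the cusps}\label{s3}

Write $\n=(\nu)$ and $W=\sm0{-1}\nu0$. The matrix $W$ normalizes $\G$, so $\G$ is
contained in both $\G_1$ and $\G_2=W\G_1W^{-1}$. Let $\Pi_i$ be the orthogonal
projection of $L^2(Y)$ on the $\G_i$-invariant functions, that is, the average over
$\G\bsh\G_i$. We show that these projections see only a small part of $m_c$ when $c$
is nearly minimal.

\begin{prop}\label{P3.1}
Let $0<\delta\le1/2$. Let $c$ be a primitive of $\xi\ne0$ such that $\e=\E(c)$
satisfies $(1-\delta)\e\le|\xi|$. If $\e$ is small enough in terms of $\delta$,
then for $i=1,2$ and every function $0\le f\le m_c$ on $Y$ we have
\[
\|\Pi_if\|_2\ll t\e+(\delta\e)^{1/2}.
\]
\end{prop}

\begin{proof}
We treat $i=1$. For $i=2$ the same construction is transported by the isometry $W$.
Put $E=\Pi_1e_c$. By Lemma~\ref{L2.1}(b) we have
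$\Pi_1f\ll\sum_{j\ge0}\vartheta^jB^j(BE)$. By \eqref{2.1} it is therefore enough to
prove
\be\label{3.1}
\|BE\|_2^2\ll\delta\e .
\ee

Let $h(z)=\max_{\g\in\G_1}\log y(\g z)$. This function is $1$-Lipschitz, and the set
$\{h>0\}$ is the disjoint union of the $\G_1$-translates of the horoball $\{y>1\}$.
For $s\ge0$, the measure $\omega(s)=\mu\{h>s\}$ is a constant multiple of
$\exp(-(d-1)s)$. Let $\sigma(s)\,ds$ be the image of $e_c\,d\mu$ under $h$, in the
range $s>0$. Explicitly, $\sigma(s)$ is $(d-1)\omega(s)$ times the mean of $E$ on the
horosphere $y=\exp(s)$. Put $I(s)=\int_{s-1}^s\sigma$.

Define $s_0>s_1$ by $\omega(s_0)=\delta\e$ and $\omega(s_1)=\e/\delta$. The
difference $s_0-s_1$ depends only on $\delta$. Choose $L=L(\delta)$ with
\[
\int_{s_1-L}^{s_1}\frac{ds}{s_0-s+1}>\frac2\delta .
\]
For small $\e$ we have $s_1-L>2$. The integral of $\sigma+I$ over $[s_1-L,s_1]$ is
at most $2\e$. Hence, for $s$ in a subset of this interval of positive measure,
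\be\label{3.2}
(\sigma(s)+I(s))(s_0-s+1)\le\delta\e .
\ee
Fix such an $s$ for which $c$ is defined almost everywhere on $\{h=s\}$, and put
$y_0=\exp(s)$.

Let $r:\HH\to\HH$ be the $\G_1$-equivariant map which sends $(x,y)$ to $(x,y_0)$
for $s<\log y\le s_0$, and which is the identity outside $\{s<h\le s_0\}$. Then
$c'=c\circ r$ is a primitive of $\xi$, so $\E(c')\ge\E(c)-\delta\e$. Pairs of points
both lying in $\{h\le s\}$ contribute equally to $\E(c)$ and to $\E(c')$. Comparing
the other pairs gives
\be\label{3.3}
\int_{h>s}e_c\,d\mu\le2\int_{h>s}e_{c'}\,d\mu+\delta\e .
\ee

The region $h>s_0-1$ contributes $O(\delta\e)$ to the right side. For the remaining
region, let $z=(x,y)$ with $s<\log y\le s_0-1$, and let $w=(x',y')$ lie within
distance~$1$ of $z$, so that $|x'-x|\le2y$. Put $n=\lceil2y/y_0\rceil$ and
$z_j=(x+j(x'-x)/n,\,y_0)$. Consecutive points of the sequence
$r(z)=z_0,z_1,\dots,z_n,r(w)$ are at distance at most~$1$, and $r(w)=z_n$ unless
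$s-1\le h(w)\le s$. By \eqref{2.2}, for $A\in\G_1$ we get
\[
\mathbf 1[c'(Az)\ne c'(Aw)]\ll\sum_{j=0}^ne_c(Az_j)
+e_c(Aw)\,\mathbf 1[s-1\le h(w)\le s].
\]
The last term contributes $O(I(s))$ to the integral of $e_{c'}$. In the sum, we
average over $A\in\G\bsh\G_1$ and over $x$ modulo $\OO$, keeping $y$, $y'$ and
$x'-x$ fixed. Each of the $n+1\ll y/y_0$ terms becomes
$\sigma(s)/((d-1)\omega(s))$. Integrating over $u=\log y$, we find that the sum
contributes
\[
\ll\sigma(s)\int_s^{s_0}\exp(u-s)\,\frac{\omega(u)}{\omega(s)}\,du
\le\sigma(s)(s_0-s),
\]
because $d\ge2$. By \eqref{3.2} and \eqref{3.3} we conclude that
\be\label{3.4}
\int_{h>s}E\,d\mu\ll\delta\e .
\ee

A unit ball centred in $\{h\le s+1\}$ maps to $\G_1\bsh\HH$ with multiplicity
$O(1/\omega(s))$. On this set we therefore have
$BE\ll\e/\omega(s)\le\e/\omega(s_1)=\delta$. Since $\int BE\,d\mu=\e$, it
contributes $O(\delta\e)$ to $\|BE\|_2^2$. On $\{h>s+1\}$ we use $BE\le1$ and
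\eqref{3.4}. This proves \eqref{3.1}.
\end{proof}

\section{Hecke eigenvalues of Maass forms on average over primes}\label{s4}

\subsection{The spectral decomposition}
Let $U_i\subset L^2(Y)$ be the space of $\G_i$-invariant functions of mean zero. For
$g,g'\in U_1$ we have $\langle g\circ W,g'\rangle=\langle T_\n g,g'\rangle/(N+1)$,
where $T_\n$ is the Hecke operator of level one. We use the bound $7/64$ towards the
Ramanujan conjecture \cite{KS,BB}. It shows that $T_\n$ has norm at most
$2N^{1/2+7/64}$ on $U_1$. For large $N$, unit vectors in $U_1$ and $U_2$ thus have
inner product at most $1/2$ in absolute value. Hence $L^2_{\rm old}=U_1+U_2$ is
closed, and the projection of any $f$ on it satisfies
\be\label{4.1}
\|f_{\rm old}\|_2^2\le2\|\Pi_1f\|_2^2+2\|\Pi_2f\|_2^2 .
\ee
The orthogonal decomposition
\be\label{4.2}
L^2(Y)=\C\oplus L^2_{\rm old}\oplus L^2_{\rm new}
\ee
is preserved by the Laplacian and by the $T_\p$ with $\p\ne\n$. The Eisenstein
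series at the two cusps of $Y$ are linear combinations of the Eisenstein series of
level one and its translate by $W$. So the continuous spectrum lies in
$L^2_{\rm old}$, and $T_\p$ has norm at most $2\sqrt{\Nm\p}$ on it. The rest of
$L^2_{\rm old}$ comes from cusp forms of level one. The space $L^2_{\rm new}$ has an
orthonormal basis of cuspidal Maass newforms.

For a cuspidal eigenform $u$ of level one, or a newform $u$ of prime level, write
$T_\p u=\sqrt{\Nm\p}\,\lambda_u(\p)u$. Let $\pi_u$ be the adjoint lift to $\GL_3$
of the representation of $\PGL_2$ generated by $u$. Its coefficient at an unramified
prime $\p$ is $\lambda_u(\p)^2-1$. Twisting by a character ramified at a finite prime
makes the conductor of $u$ divisible by a square, and $F$ has no quadratic character
unramified at all finite primes. Hence $\pi_u$ is cuspidal \cite{GJ}, and it
determines $u$ up to a scalar \cite{Ra}. Its analytic conductor is bounded by a fixed
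polynomial in the norm of the level and the Laplace eigenvalue.

\subsection{Exceptional forms}
Fix a smooth function $\psi\ge0$ of integral $1$ supported in $[1,2]$. For large
$Q$, let $w_\p$ be the weights proportional to
\[
\frac{\log\Nm\p}{\Nm\p}\;\psi\Big(\frac{\log\Nm\p}{\log Q}\Big)
\]
with $\sum_\p w_\p=1$. They vanish unless $Q<\Nm\p<Q^2$. By the prime ideal theorem
the constant of proportionality is asymptotic to $1/\log Q$, and in particular
$w_\p\ll1/Q$. For $Q^2\le N$ define
\[
\beta_Q(u)=\sum_\p w_\p\big(\lambda_u(\p)^2-1\big),\qquad
\Theta(\n,Q)=\sum_{u\text{ exceptional}}\beta_Q(u).
\]
Here we call an element $u$ of the basis of $L^2_{\rm new}$ \emph{exceptional} if its
Laplace eigenvalue is at most $Q^3$ and $\beta_Q(u)>1/20$.

We bound $\Theta$ with the following log-free density theorem. Let
$N_\pi(\sigma,T)$ be the number of zeros $\rho$ of $L(s,\pi)$ with
$\operatorname{Re}\rho>\sigma$ and $|\operatorname{Im}\rho|\le T$.

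\begin{theorem}[{Thorner--Zaman \cite[Thm.~1.2]{TZ}}]\label{TZ}
There is an absolute constant $C_1$ such that for $\CC,T\ge1$ and $0\le x\le1$,
\[
\sum_\pi N_\pi(1-x,T)\ll(\CC T)^{C_1x}.
\]
The sum is over the cuspidal representations of $\GL_3$ over $F$ of analytic
conductor at most $\CC$, with unitary central character trivial on the positive
reals.
\end{theorem}

\begin{prop}\label{P4.2}
Let $0<\eta\le1$.

\emph{(a)} If $u$ has level one and Laplace eigenvalue at most $Q^3$, then
$\beta_Q(u)\ll1$.

\emph{(b)} If $N$ is large in terms of $\eta$, then $\Theta(\n,N^{\eta/8})\ll_\eta1$.

\emph{(c)} There is $C_2=C_2(\eta)$ such that $\Theta(\n,(\log X)^{C_2})=0$ for all
but $O_\eta(X^\eta)$ prime ideals with $X/2<\Nm\n\le X$.
\end{prop}

\begin{proof}
Let $\pi=\pi_u$ have analytic conductor at most $\CC$, and put
$\Psi(s)=\int\psi(x)\exp(sx)\,dx$. The explicit formula \cite[\S5.5]{IK} gives
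\[
\frac1{\log Q}\sum_\fa\frac{\Lambda_\pi(\fa)}{\Nm\fa}\,
\psi\Big(\frac{\log\Nm\fa}{\log Q}\Big)
=-\sum_\rho\Psi\big((\rho-1)\log Q\big)+O\big(Q^{-1/2}\log\CC\big),
\]
where $\rho$ runs over the nontrivial zeros. The Satake parameters of $\pi$ have
absolute value at most $\Nm\p^{7/32}$, so proper prime powers contribute
$O(Q^{-1/4})$. For $\operatorname{Re}s\le0$ we have
$\Psi(s)\ll\exp(\operatorname{Re}s)(1+|s|)^{-3}$. Therefore
\be\label{4.3}
\beta_Q(u)\ll\sum_\rho\frac{Q^{\operatorname{Re}\rho-1}}{(1+|\rho-1|\log Q)^3}
+Q^{-1/4}\log\CC .
\ee
We also have the standard bound
\be\label{4.4}
\#\{\rho:|\rho-1|\le r\}\ll1+r\log\big(\CC(2+r)\big),\qquad r>0 .
\ee
For $r\ge1$ it follows from the usual count of zeros. For $r\le1$ it is Linnik's
density lemma, as in \cite[\S3]{ST}. Namely, the Hadamard products of $L(s,\pi)$ and
$L(s,\pi\times\tilde\pi)$, together with
$2|\Lambda_\pi|\le\Lambda_F+\Lambda_{\pi\times\tilde\pi}$, give
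$\sum_\rho\operatorname{Re}\,(1+r-\rho)^{-1}\ll r^{-1}+\log\CC$. All terms are
positive, and each zero counted in \eqref{4.4} contributes at least $1/(4r)$.

Suppose that $\CC=Q^a$ with $a\ge1$. Summing dyadically, \eqref{4.3} and
\eqref{4.4} show that $\beta_Q(u)\ll a$. They also show that for $R\ge1$ the zeros
with $|\rho-1|\ge R/\log Q$ contribute $O(a/R)$. In (a) we may take $a\ll1$, which
proves (a).

In (b) we may take $a\ll_\eta1$. If $R$ and then $Q$ are large in terms of $\eta$,
the $L$-function of an exceptional form must have a zero with
$|\rho-1|<R/\log Q\le1$. By Theorem~\ref{TZ} there are $O(\exp(C_1aR))$ such forms.
Each has $\beta_Q(u)\ll a$, and (b) follows.

In (c) we take $Q=(\log X)^{C_2}$ and may assume that $X$ is large. We can then take
$\CC=X^{C_3}$ with $C_3$ absolute. Choose $0<x\le1/4$ with $C_1(C_3+1)x\le\eta$, and
put $C_2=2/x$. By Theorem~\ref{TZ}, all but $O(X^\eta)$ of the newforms in question
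satisfy $N_{\pi_u}(1-x,\log X)=0$. For these, \eqref{4.3} and \eqref{4.4} give
\[
\beta_Q(u)\ll Q^{-x}\log X+(\log X)^{-1}\ll(\log X)^{-1},
\]
so they are not exceptional. Each of the other newforms belongs to only one level.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s5}

Both theorems follow from the next statement.

\begin{prop}\label{P5.1}
For every $\Theta_0\ge1$ there are $Q_0,c_0>0$ with the following property. Assume
that $Q\ge Q_0$, $Q^2\le N$ and $\Theta(\n,Q)\le\Theta_0$. If $|\xi|\le Q^{-8}$,
then the good primes $\p$ for which $|T_\p\xi|\ge c_0\Nm\p\,|\xi|$ have total weight
$\sum w_\p\ge1/2$.
\end{prop}

\begin{proof}
We may assume $\xi\ne0$, so that $|\xi|>0$ by Lemma~\ref{L2.1}(d). Put
$J=\lceil40\Theta_0\rceil$, and take $\tau_1,\dots,\tau_J$ from
Proposition~\ref{P2.4}. We will choose $\delta\le1/2$ small in terms of $J$, and then
$Q_0$ large in terms of $J$ and $\delta$. Take a primitive $c$ for which $\e=\E(c)$
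satisfies $(1-\delta)\e\le|\xi|$, and put $t=Q^2$. Since $\e\le2Q^{-8}$, we have
$t^3\e\le1$, and Propositions \ref{P2.4} and~\ref{P3.1} apply.

By Proposition~\ref{P2.4},
\[
\sum_{i=1}^J\;\sum_{u\text{ exceptional}}\beta_Q(u)|\langle g_i,u\rangle|^2
\le2\Theta_0 .
\]
Hence there is an index $i$ for which the inner sum is at most $1/20$. Put
$f=f_{\tau_i}$ and $g=g_i$. We estimate
\[
G=\sum_\p w_\p\,\frac{\|T_\p g\|_2^2}{\Nm\p}
\]
by means of \eqref{4.2}, dividing the spectrum into four parts. For the first two we
use the trivial bound $\|T_\p\|^2/\Nm\p\ll Q^2$.

\emph{Constants.} By Lemma~\ref{L2.1}(b) and \eqref{2.4}, we have
$\|g\|_1^2\ll_Jt^2\e\ll Q^{-4}$. The contribution is $O_J(Q^{-2})$.

\emph{Cusp forms of eigenvalue greater than $Q^3$.} By Lemma~\ref{L2.1}(a), the
function $g$ is Lipschitz and $|\nabla g|\le2C_0g$ almost everywhere. So
$\|\nabla g\|_2\ll1$, and the projection of $g$ on these forms has squared norm
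$O(Q^{-3})$. The contribution is $O(Q^{-1})$.

\emph{The rest of $L^2_{\rm old}$.} By the bound for $T_\p$ on the continuous
spectrum and Proposition~\ref{P4.2}(a), the contribution is
$O(\|g_{\rm old}\|_2^2)$. By \eqref{4.1}, Proposition~\ref{P3.1} and \eqref{2.4},
this is $O_J(Q^{-4}+\delta)$.

\emph{Newforms of eigenvalue at most $Q^3$.} Their contribution is
$\sum_u(1+\beta_Q(u))|\langle g,u\rangle|^2$. By the choice of $i$, this is at most
$1+\frac1{20}+\frac1{20}$.

With $\delta$ and $Q_0$ suitably chosen, we obtain $G\le6/5$. On the other hand
$g\ge0$, so $(T_\p g)^2\ge T_\p(g^2)$, and $\|T_\p g\|_2^2\ge\Nm\p$ for every
$\p\ne\n$. It follows that the primes with $\|T_\p g\|_2^2>\frac32\Nm\p$ have total
weight at most $2/5$. The primes dividing $\ell$ have total weight $O(1/Q)$. For
each of the remaining primes with $w_\p>0$, Proposition~\ref{P2.3} and \eqref{2.4}
give
\[
\tau_J^2\,\Nm\p\;\e\ll|T_\p\xi|+\e .
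\]
Since $\Nm\p>Q_0$, the last term can be absorbed in the left side. As $\e\ge|\xi|$,
the proposition follows.
\end{proof}

Theorem~\ref{T1}(a) follows from Proposition~\ref{P4.2}(b), Proposition~\ref{P5.1}
with $Q=N^{\eta/8}$, and \eqref{1.5}.

For (b), enlarge $N_\eta$ so that $c_\eta N^{\eta/8}>2$. Then for every nonzero
$\xi$ with $|\xi|\le N^{-\eta}$ there is a good prime with $|T_\p\xi|>2|\xi|$. This
is impossible for an eigenclass. If all elements of a nonzero stable subgroup had
size at most $N^{-\eta}$, we would get a contradiction by applying this to an element
whose size exceeds half the supremum.

For Theorem~\ref{T2} we argue in the same way with $Q=(\log X)^{C_2}$ for the levels
with $X/2<N\le X$, using Proposition~\ref{P4.2}(c) and $\Theta_0=1$. We then sum over
dyadic $X$, and put the finitely many small levels in the exceptional set. One can
take $C=9C_2$. \qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{s6}

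Let $n\ge1$ be the number of cosets counted in Theorem~\ref{T3}, and let $\xi$ be
the class of $\vp$. By Theorem~\ref{T1}, applied with $\eta/3$, and by
Theorem~\ref{T2}, it is enough to show that
\be\label{6.1}
|\xi|\ll_\Sc(n/N)^{1/2}.
\ee
Since $\G_1$ has one cusp, $\ov\G_1$ has a fundamental domain $\FF$ on which $x$ is
bounded and $y$ is bounded below. Define a primitive by $c=b(A)$ on $A\FF$.

Let $z\in\FF$ and $w\in g\FF$ with $\dist(z,w)\le1$. If $y(z)$ is bounded, then $g$
lies in a fixed finite set. If $y(z)$ is large, then $g$ fixes $\infty$ and its
translation part is $O(y(z))$. In both cases $g$ has word length $O_\Sc(y(z))$. The
proportion of cosets $A$ with $b(Ag)\ne b(A)$ is therefore $O_\Sc(y(z)\,n/N)$.
Treating the region $y>R$ trivially, we get $\E(c)\ll_\Sc Rn/N+1/R$ for all $R\ge1$.
The choice $R=((N+1)/n)^{1/2}$ proves \eqref{6.1}, and with it Theorem~\ref{T3}.

For the corollary, take the generators $S=\sm0{-1}10$ and $T=\sm1101$, and put
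$b(A)=\Phi\{\infty,A\infty\}$. Then $b(AT)=b(A)$ and
$b(A)-b(AS)=\Phi\{A0,A\infty\}$, so Theorem~\ref{T3} counts the nonzero components
of the period polynomial.

To deduce \eqref{1.1}, let $\Phi\{\infty,r\}=[r]^\pm\bmod\ell$. On boundary symbols
for $\G_0(N)$ with trivial coefficients, $T_p$ acts by $p+1$. That $\ell$ is not
Eisenstein means that $a_p(E)\not\equiv p+1\pmod\ell$ for some good $p$, so $\Phi$ is
not a boundary symbol. The cosets are represented by the identity and the matrices
$A=ST^a$, with $a$ modulo~$N$. The involution $W$ multiplies $\Phi$ by a sign, and
maps $\{A0,A\infty\}=\{-1/a,0\}$ to $\{a/N,\infty\}$. This gives \eqref{1.1}.

Finally we prove Theorem~\ref{T4}. Write $\chi=\exp(2\pi i\vp/n)$, where $n$ is now
the order of $\chi$, and let $\xi$ be the class of $\vp$. Let $u\in L^2(Y,\chi)$ be a
smooth compactly supported unit vector with $\|\nabla u\|_2^2=\lambda$. We may
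assume that $\lambda$ is smaller than any given constant. Choose $z$ at random in
$Y$, and $w$ with law $B_z$. Since $1-B$ is bounded by a constant multiple of the
Laplacian, the expectation of $|u(z)-u(w)|^2$ is $O(\lambda)$. The same then holds
for the function $|u|$ on $Y$. By \eqref{2.1} its variance is $O(\lambda)$, and so
$\mu\{|u|<1/2\}\ll\lambda$.

For $\theta\in[0,1)$, define
\[
c_\theta(z)=\Big\lfloor\frac{n\arg u(z)}{2\pi}+\theta\Big\rfloor\bmod n
\]
where $u\ne0$, and use any fixed primitive of $\xi$ where $u=0$. Each $c_\theta$ is a
primitive of $\xi$. If $|u(z)|$ and $|u(w)|$ are at least $1/2$, the set of $\theta$
with $c_\theta(z)\ne c_\theta(w)$ has measure $O(n|u(z)-u(w)|)$. Averaging over
$\theta$ gives $|\xi|\ll n\lambda^{1/2}$. Theorem~\ref{T1}, applied with $\eta/3$,
now yields $\lambda\ge n^{-2}N^{-\eta}$ for large $N$. \qed

\end{document}
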